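\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Nonlocality in every polygon network based on EJM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gisin conjectured that singlets and Elegant Joint Measurements (EJM) give a nonlocal correlation in every closed no-input network of $N\ge3$ parties. Kundu and Sarkar [arXiv:2310.04619] examined how the effect depends on the sources and on the measurement basis, using a probability bound that holds only for one family of local models. The triangle, $N=3$, has since been settled by a computer-assisted proof. Here we prove the conjecture for all the remaining polygons, $N\ge4$, analytically and against arbitrary local models. For the generalized EJM with parameter $\theta<\pi/2$ we prove nonlocality whenever $N\ge1+4/\cos^2\theta$, and we show that no threshold on $N$ can be uniform in $\theta$. We also derive a Bell inequality for a short stretch of the polygon. It shows that Werner states of visibility $0.95$ suffice for every $N\ge10$, and that for $N\ge6$ all but four of the sources may emit product states.
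\end{abstract}
\maketitle

\section{Introduction}

Bell's theorem rules out local hidden variable models for two observers who share one source and choose their measurements \cite{bell}. In a network with several independent sources, nonlocality can appear even if nobody chooses anything \cite{biloc,fritz,review}. Proving it is hard, because the local correlations of a network do not form a convex set. Analytic proofs for closed networks mostly embed a standard Bell test \cite{fritz} or use a rigid structure such as token counting \cite{rgb,rb}. Some of the latter have been made noise robust \cite{boreiri}.

The EJM correlation is not built in either way. Gisin placed singlets on the edges of a polygon with $N$ vertices, let every party perform the EJM, and conjectured that the result is not $N$-local for any $N\ge3$ \cite{gisin17,gisin19}. For the triangle, neural network searches supported the conjecture \cite{krivachy,baumer}. Kundu and Sarkar \cite{ks} compared the probability of three equal outcomes with Gisin's benchmark $61/256$ for product, partially entangled and noisy sources, and for the generalized EJM of Ref.~\cite{tgb}. They also computed related probabilities for $N=4$, where no local bound was available. Gitton and Renner then proved that the triangle correlation is nonlocal, with an inflation certificate checked by computer \cite{gr}. Square and pentagon networks have been explored numerically \cite{toolbox}, but to our knowledge the conjecture has remained open for every $N\ge4$.

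In this work we prove it for all $N\ge4$. Together with Ref.~\cite{gr}, on which we rely for $N=3$, this establishes the whole conjecture. We also give rigorous answers, in polygons, to three questions of Ref.~\cite{ks}: the role of the entanglement of the basis, of noise, and of product sources. Section II recalls the generalized EJM and explains why the benchmark cannot decide these questions. Section III contains the main results. Section IV treats $N=4$, which needs a separate argument, and Section V is a discussion.

\section{Motivation and preliminaries}

Label the parties by $n$ modulo $N$. A distribution is \emph{$N$-local} if
\begin{equation}
p(a_1,\dots,a_N)=\int\prod_n d\mu_n(x_n)\prod_n P_n(a_n|x_n,x_{n+1})
\end{equation}
for some probability measures $\mu_n$ and response functions $P_n$. Private randomness can be absorbed into the sources, so we take the responses to be deterministic whenever we rule out a model.

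The value $61/256$ is the maximum of $p(A=B=C)$ over one family of triangle models \cite{gisin19}. It does not bound all local models \cite{gisin19,baumer}, even fully symmetric ones, as the following example shows. Let each source send a uniformly random two-element subset of $\{1,2,3,4\}$. Each party outputs a random element of the intersection of its two subsets, or a uniformly random outcome if they are disjoint. Order the subsets so that the first three contain $a$ and the last three are their complements. The probability of answering $a$ is then the matrix
\[
M=\begin{pmatrix}J-I/2&I/4\\ I/4&0\end{pmatrix},
\]
where $J$ is the $3\times3$ all-ones matrix. Since $\Tr M^3=501/32$, we get $p(A=B=C)=4\Tr M^3/6^3=167/576\approx0.29$. This distribution is invariant under permutations of parties and of outcomes. A value near $0.289$ was found numerically in Ref.~\cite{baumer}, which left open whether an exactly symmetric model can exceed $1/4$.

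Moreover, if the source between $A$ and $C$ emits a product state, then $p=p(A)p(C)p(B|A,C)$ for any measurements. This is trilocal, since the other two sources can carry the outputs of $A$ and $C$ \cite{fritz}. So the triangle with two singlets and one product state, proposed as a candidate in Ref.~\cite{ks}, is local. A different method is needed.

Let $\vec m_1=(1,1,1)$, $\vec m_2=(1,-1,-1)$, $\vec m_3=(-1,1,-1)$ and $\vec m_4=(-1,-1,1)$. For $\theta\in[0,\pi/2]$ the generalized EJM basis \cite{tgb} is
\begin{equation}
|\Phi_a^\theta\rangle=\frac{\sqrt3+e^{i\theta}}{2\sqrt2}|\vec m_a,-\vec m_a\rangle+\frac{\sqrt3-e^{i\theta}}{2\sqrt2}|-\vec m_a,\vec m_a\rangle .
\end{equation}
The EJM is $\theta=0$, and the basis is maximally entangled only at $\theta=\pi/2$. Up to a phase, $|\Phi_a^\theta\rangle=\frac12[(e^{i\theta}+\vec m_a\cdot\vec\sigma)\otimes I]|\psi^-\rangle$. Contracting with a singlet on each edge of the polygon gives
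\begin{equation}
p_{N,\theta}(a_1,\dots,a_N)=|\Tr(K_{a_1}\cdots K_{a_N})|^2=\Tr(R_{a_1}\cdots R_{a_N}).
\end{equation}
Here $K_a=(e^{i\theta}+\vec m_a\cdot\vec\sigma)/4$, and $R_a$ is the matrix of the map $X\mapsto K_aXK_a^\dagger$ in the Pauli basis. Write $c=\cos\theta$, and let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. Multiplying Pauli matrices yields $R_a=\frac14(L^0+\sum_km_a^kL^k)$, with
\begin{equation}\label{L}
L^0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
L^k=\begin{pmatrix}0&\frac c2e_k^T\\ \frac c2e_k&Q^k\end{pmatrix},\qquad
Q^k_{ij}=\frac{|\epsilon_{ijk}|-\epsilon_{ijk}\sin\theta}{2}.
\end{equation}
The two nonzero entries of $Q^k$ are $\alpha=(1+\sin\theta)/2$ and $\beta=(1-\sin\theta)/2$, and
\begin{equation}\label{bal}
\sum_kQ^k(Q^k)^T=\sum_k(Q^k)^TQ^k=qI,\qquad q=\alpha^2+\beta^2=1-\frac{c^2}{2}.
\end{equation}

Encode the outcome of party $n$ by the signs $A_n^k=m^k_{a_n}$, $k=1,2,3$, and put $A_n^0=1$. Note that $A_n^1A_n^2=A_n^3$. The distribution is determined by the correlators
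\begin{equation}\label{corr}
\langle A_1^{k_1}\cdots A_N^{k_N}\rangle=\Tr(L^{k_1}\cdots L^{k_N}).
\end{equation}
If a source emits the Werner state $V|\psi^-\rangle\langle\psi^-|+(1-V)I/4$, the matrix $D_V=\operatorname{diag}(1,V,V,V)$ is inserted at its position in these traces.

\section{Main results for polygon networks based on EJM}

\begin{theorem}\label{main}
(i) The EJM distribution $p_{N,0}$ is not $N$-local for any $N\ge4$.

(ii) For $0\le\theta<\pi/2$, the distribution $p_{N,\theta}$ is not $N$-local whenever $N\ge1+4/\cos^2\theta$.
\end{theorem}

Part (ii) contains part (i) for $N\ge5$, and the case $N=4$ is proved in Section IV. As in the token-counting proofs \cite{rgb,rb}, we show that a local model would be rigid and that the rigid form is impossible. Here the rigidity has a different origin: the quantum correlations use up all the variance that a $\pm1$ variable has.

Suppose that $p_{N,\theta}$ has a local model, with $N\ge4$ and $c>0$. Each $A_n^k$ has mean zero, so its Hoeffding decomposition \cite{hoeffding} is
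\begin{equation}
A_n^k=f_n^k(x_n)+g_n^k(x_{n+1})+H_n^k(x_n,x_{n+1}),
\end{equation}
where each term averages to zero in each of its arguments. We regard $H_n^k$ as an operator from $L^2(\mu_{n+1})$ to $L^2(\mu_n)$. Unmarked norms are $L^2$ or Hilbert--Schmidt norms. The three terms are orthogonal, so
\begin{equation}\label{budget}
\|f_n^k\|^2+\|g_n^k\|^2+\|H_n^k\|^2=1 .
\end{equation}
We write $\|f_n\|^2=\sum_k\|f_n^k\|^2$, and similarly for $g_n$ and $H_n$.

When a correlator is expanded, a term survives only if every source occurs in both adjacent factors or in neither. The correlator is thus a sum of products of \emph{arc terms} $\langle g,H\cdots Hf\rangle$. If all $N$ parties take part, there is also a \emph{loop term} $\Tr(H_1\cdots H_N)$. By Eq.~\eqref{L}, the right side of Eq.~\eqref{corr} has the same expansion, with $f^k=g^k=\frac c2e_k$ and $H^k=Q^k$. Comparing correlators of $\ell+2$ consecutive parties, by induction on $\ell$, gives
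\begin{equation}\label{arc}
\langle g_n^i,\,H_{n+1}^{k_1}\cdots H_{n+\ell}^{k_\ell}f_{n+\ell+1}^j\rangle=\frac{c^2}{4}\,(Q^{k_1}\cdots Q^{k_\ell})_{ij},\qquad 0\le\ell\le N-3 .
\end{equation}

\begin{lemma}\label{obstruction}
The model cannot satisfy $\|f_n\|^2=\|g_n\|^2=3c^2/4$ for all $n$.
\end{lemma}

\begin{proof}
Suppose it does. Equation~\eqref{arc} with $\ell=0$ gives $\sum_k\|g_{n-1}^k-f_n^k\|^2=0$. It also shows that $s_k=\frac2cf_1^k$ and $t_k=\frac2cg_1^k$ are two orthonormal triples. They have mean zero and depend on different sources.

With $\ell=1$ we get $\langle s_i,H_1^kt_j\rangle=Q^k_{ij}$. The squares of these coefficients sum to $3q$, which equals $\|H_1\|^2$ by Eq.~\eqref{budget}. Hence $H_1^k=\sum_{ij}Q^k_{ij}s_it_j$, and almost surely
\begin{equation}\label{rigid}
\begin{split}
A_1^1&=\tfrac c2(s_1+t_1)+\beta s_2t_3+\alpha s_3t_2,\\
A_1^2&=\tfrac c2(s_2+t_2)+\beta s_3t_1+\alpha s_1t_3,\\
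A_1^3&=\tfrac c2(s_3+t_3)+\beta s_1t_2+\alpha s_2t_1 .
\end{split}
\end{equation}
Average the identity $A_1^1A_1^2=A_1^3$ over $s$ at fixed $t$. Since $\alpha+\beta=1$ and $\alpha\beta=c^2/4$, the result is
\[
\tfrac{c^2}{2}t_1t_2+\tfrac c2t_3=\tfrac c2t_3 .
\]
So $t_1t_2=0$ almost surely. By symmetry, $t_it_j=s_is_j=0$ for all $i\ne j$.

The events $s_1\neq0$ and $t_1\ne0$ are independent and have positive probability. When both occur, all other coordinates vanish and Eq.~\eqref{rigid} gives $A_1^2=0$. This contradicts $A_1^2=\pm1$.
\end{proof}

The next lemma says that no realization of Eq.~\eqref{arc} has a smaller product of norms than the quantum one. Minimizing a norm over changes of basis is an idea of Kempf and Ness \cite{kn}, but the proof is self-contained.

\begin{lemma}\label{chain}
For every $n$ and $0\le\ell\le N-3$,
\[
\|g_n\|\,\|H_{n+1}\|\cdots\|H_{n+\ell}\|\,\|f_{n+\ell+1}\|\ \ge\ \frac{3c^2}{4}(3q)^{\ell/2}.
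\]
\end{lemma}

\begin{proof}
Take $n=0$. Define maps on $\mathbb R^3$ by $Ge_i=g_0^i$ and $Fe_j=f_{\ell+1}^j$. For $0\le r\le\ell$, let $\mathcal W_r$ be the span of the vectors $H_{r+1}^{k_{r+1}}\cdots H_\ell^{k_\ell}F\xi$ with $\xi\in\mathbb R^3$. Define a linear map $\phi_r:\mathcal W_r\to\mathbb R^3$ by
\[
\phi_r\big(H_{r+1}^{k_{r+1}}\cdots H_\ell^{k_\ell}F\xi\big)=Q^{k_{r+1}}\cdots Q^{k_\ell}\xi .
\]
To see that it is well defined, suppose a combination of these vectors vanishes, and let $\eta$ be the corresponding combination of images. Equation~\eqref{arc} gives $Q^{k_1}\cdots Q^{k_r}\eta=0$ for all indices, so $\eta=0$ by Eq.~\eqref{bal}. The same equation shows that $\phi_r$ is onto. By construction,
\[
\phi_{r-1}H_r^k=Q^k\phi_r\ \text{ on }\mathcal W_r,\qquad G^*=\tfrac{c^2}{4}\phi_0\ \text{ on }\mathcal W_0,\qquad\phi_\ell F=I .
\]
Put $\Gamma_r=\phi_r\phi_r^*>0$ and $d_r=(\det\Gamma_r)^{1/3}$. The maps $U_r=\phi_r^*\Gamma_r^{-1/2}$ are isometries, and
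\[
G^*U_0=\tfrac{c^2}{4}\Gamma_0^{1/2},\qquad U_{r-1}^*H_r^kU_r=\Gamma_{r-1}^{-1/2}Q^k\Gamma_r^{1/2},\qquad U_\ell^*F=\Gamma_\ell^{-1/2}.
\]
Compression does not increase norms. The inequality of arithmetic and geometric means (AM--GM) therefore gives $\|g_0\|^2\ge3(c^2/4)^2d_0$ and $\|f_{\ell+1}\|^2\ge3/d_\ell$.

Next let $\xi_u,\gamma_u$ and $\xi'_v,\gamma'_v$ be orthonormal eigenvectors and eigenvalues of $\Gamma_{r-1}$ and $\Gamma_r$. By Eq.~\eqref{bal}, the matrix $\omega_{uv}=\sum_k(\xi_u\cdot Q^k\xi'_v)^2$ has all row and column sums equal to $q$. Weighted AM--GM gives
\[
\|H_r\|^2\ge\sum_{u,v}\omega_{uv}\frac{\gamma'_v}{\gamma_u}\ge3q\,\frac{d_r}{d_{r-1}} .
\]
When these bounds are multiplied, the factors $d_r$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Set
\[
u=\frac{4}{3c^2}\Big(\prod_n\|f_n\|\|g_n\|\Big)^{1/N},\qquad v=\frac1{3q}\Big(\prod_n\|H_n\|^2\Big)^{1/N},
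\]
and let $\ell=N-3$. The hypothesis on $N$ is equivalent to $\ell\ge4q/c^2$. Multiplying Lemma~\ref{chain} over all $n$, for the lengths $0$ and $\ell$, gives $u\ge1$ and $uv^{\ell/2}\ge1$. Now average Eq.~\eqref{budget} over $n$ and $k$, and use AM--GM twice:
\[
1\ \ge\ \frac{c^2}{2}u+qv\ \ge\ u^{c^2/2}v^{q}=(uv^{\ell/2})^{2q/\ell}\,u^{c^2/2-2q/\ell}\ \ge\ 1 .
\]
Equality holds throughout. The second step forces $u=v=1$, and the first forces all $\|f_n\|^2$ and $\|g_n\|^2$ to be equal. They are then all $3c^2/4$, contrary to Lemma~\ref{obstruction}.
\end{proof}

We now look at the maximally entangled end of the family. Locality at $\theta=\pi/2$ is known \cite{gisin19,sveg}. The second statement below shows that the threshold on $N$ in Theorem~\ref{main}(ii) must diverge as $\theta\to\pi/2$.

\begin{proposition}\label{converse}
The distribution $p_{N,\pi/2}$ is $N$-local. If $3\nmid N$, then $p_{N,\theta}$ is $N$-local for all $\theta$ close enough to $\pi/2$.
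\end{proposition}

\begin{proof}
At $\theta=\pi/2$, let each source send a uniformly random $\vec m_a$. A party receiving $s$ and $t$ outputs the vertex $(s_3t_2,s_1t_3,s_2t_1)$. This reproduces Eq.~\eqref{corr}.

As $\theta\to\pi/2$, all quantum arc terms tend to zero. So do the loop terms if $3\nmid N$, because in the limit each $Q^k$ maps some $e_j$ to $e_{j+1}$ (indices modulo 3) and annihilates the other two.

Take each of the finitely many arc and loop terms, with its indices specified. Say it has value $w$ and involves $j$ parties. Give every source inside it a fresh uniform sign. Each party in the term multiplies the one or two such signs it sees by $|w|^{1/j}$, and one of the parties also includes the sign of $w$. The party adds this number to the component of a vector $\vec v$ named by its index in the term.

Finally, each party outputs $a$ with probability $(1+\vec m_a\cdot\vec v)/4$. These probabilities are nonnegative once all $|w|$ are small. Signs belonging to different terms are independent, so the model has exactly the prescribed arc and loop terms, and hence the prescribed correlators.
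\end{proof}

Thus the generalized EJM is nonlocal in all large polygons if and only if its basis is \emph{not} maximally entangled.

We turn to noisy and product sources, with $\theta=0$.

\begin{theorem}\label{noise}
Let all sources emit Werner states of visibility $V$. The EJM distribution is not $N$-local if
\[
N\ge6,\ V\ge0.985,\qquad\text{or}\qquad N\ge8,\ V\ge0.96,\qquad\text{or}\qquad N\ge10,\ V\ge0.95 .
\]
In the first case, four consecutive such sources are enough. The two sources flanking them may emit the product state $I/4$, and the others may emit anything.
\end{theorem}

Following Fritz \cite{fritz}, we treat the outcomes of distant parties as inputs. This produces a bilocal scenario related to that of Ref.~\cite{tgb}. The inequalities given there are supported numerically for general models, so we prove a different one. We first need a combinatorial fact. Write $x_+=\max(x,0)$.

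\begin{lemma}\label{overlap}
Let $S,S'$ be independent random subsets of $\{1,2,3,4\}$, each containing any given pair with probability at least $\tau\ge0$. Put $\varepsilon=\mathbb E(|S|-1)_+$ and $\varepsilon'=\mathbb E(|S'|-1)_+$. Then
\[
\mathbb E(|S\cap S'|-1)_+\ge\tau(\varepsilon+\varepsilon')-6\tau^2 .
\]
\end{lemma}

\begin{proof}
Regard the law of $S'$ as a finite measure $\pi$. Let $o(T)$ be the mass of the sets containing $T$, and let $\psi(S)=\int(|S\cap S'|-1)_+d\pi$.

We may \emph{split} mass on a set $S'$ by replacing it with the same mass on each edge of a path through $S'$. This preserves $\varepsilon'$. It does not increase $\psi$, because at most $(|S\cap S'|-1)_+$ of those edges lie in $S$. First split mass on the full set until at most $\tau$ remains. Then, for each triple $T$ with $o(T)>\tau$, split mass on $T$ until $o(T)=\tau$. A pair loses mass only inside a set that keeps $o=\tau$. So afterwards $o\ge\tau$ on pairs and $o\le\tau$ on triples.

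We have $\sum_{a<b}(o(ab)-\tau)\ge\varepsilon'-6\tau$. Hence we can choose numbers $0\le d_{ab}\le o(ab)-\tau$ with sum $D=(\varepsilon'-6\tau)_+$. We claim that
\[
\psi(S)\ge\tau(|S|-1)_++\sum_{\{a,b\}\subseteq S}d_{ab}.
\]
This is clear for $|S|\le2$. For a triple, $\psi(abd)=o(ab)+o(ad)+o(bd)-o(abd)$, and $o(abd)\le\tau$. For the full set, $\psi=\varepsilon'\ge o(12)+o(23)+o(34)\ge3\tau$, which implies $\varepsilon'\ge3\tau+D$. Averaging the claim over $S$ gives the lower bound $\tau\varepsilon+\tau D$.
\end{proof}

Let $N\ge2j+4$, and consider $2j+3$ consecutive parties. Call the outputs of the middle three $A,B,C$. Write $\Lambda=a$ if the $j$ parties on the left all output $a$, and $\Lambda'=a$ if the $j$ parties on the right do. Assume that the events conditioned on below, and the denominators, have positive probability. For $a\neq b$, define
\begin{align*}
W&=\sum_ap(A=C=a,\,B\ne a\,|\,\Lambda=\Lambda'=a),\qquad\qquad E=\sum_ap(A=a\,|\,\Lambda=a)-1,\\
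\tau_{ab}&=\frac{p(A=a,\,B=C=b\,|\,\Lambda=a,\Lambda'=b)-p(A\ne b,\,B=C=b\,|\,\Lambda=\Lambda'=b)}{p(C=b\,|\,\Lambda'=b)} .
\end{align*}
Let $E'$ and $\tau'_{ab}$ be the same quantities with left and right exchanged.

\begin{proposition}\label{bell}
Suppose that these $2j+3$ outputs have a local model on the open chain. If $0\le\tau\le\min_{a\ne b}\{\tau_{ab},\tau'_{ab}\}$, then
\begin{equation}\label{ineq}
W\ \ge\ \tau(E+E')-6\tau^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write the responses as $A(w,x)$, $B(x,y)$ and $C(y,z)$. The two outer blocks share no source. Conditioning on $\Lambda=a$ and $\Lambda'=b$ therefore changes only the laws of $w$ and $z$, and keeps $w,x,y,z$ independent.

For each $a$, draw $w_a$ from the law of $w$ given $\Lambda=a$, and $z_a$ from the law of $z$ given $\Lambda'=a$, all independently. Set
\[
S=\{a:A(w_a,x)=a\},\qquad S'=\{a:C(y,z_a)=a\}.
\]
These sets are independent, and $\varepsilon\ge E$, $\varepsilon'\ge E'$. Since $B$ equals at most one element of $S\cap S'$,
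\[
W=\sum_a\Pr(a\in S\cap S',\,B\ne a)\ge\mathbb E(|S\cap S'|-1)_+ .
\]
Also,
\[
\Pr(a,b\in S)\Pr(b\in S')\ge\Pr(a\in S,\,b\in S',\,B=b)-\Pr(b\notin S,\,b\in S',\,B=b).
\]
This says that $\Pr(a,b\in S)\ge\tau_{ab}$. Likewise $\Pr(a,b\in S')\ge\tau'_{ab}$, and Lemma~\ref{overlap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noise}]
At $\theta=0$ we have
\[
4R_a=\begin{pmatrix}1&\vec m_a^T/2\\ \vec m_a/2&(\vec m_a\vec m_a^T-I)/2\end{pmatrix}.
\]
The matrix $4R_aD_V$ sends the row vector $(1,\rho\,\vec m_a)$ to $(\lambda,\nu\,\vec m_a)$, where $\lambda=1+\frac32\rho$ and $\nu=\frac23V(\lambda-\frac14)$. Start from $\rho=0$ and normalize after each party. The values for party $A$, after a block of length $j$, are $\lambda=\lambda_j$ and $\nu=\nu_j$, where
\[
\lambda_0=1,\qquad\nu_j=\tfrac23V\left(\lambda_j-\tfrac14\right),\qquad\lambda_{j+1}=1+\frac{3\nu_j}{2\lambda_j}.
\]
It follows that
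\[
64\,p(A=a,B=b,C=a'\,|\,\Lambda=a,\Lambda'=a')=
\begin{cases}\lambda^2+3\lambda\nu+3\nu^2,&a=b=a',\\ \lambda^2+\lambda\nu-\nu^2,&a\ne b=a',\\ \lambda^2-\lambda\nu-\nu^2,&a=a'\ne b.\end{cases}
\]
Similarly, $p(C=b|\Lambda'=b)=\lambda/4$ and $p(B=C=b|\Lambda'=b)=(2\lambda+3\nu)/32$. Hence $E=E'=\lambda-1$, and
\[
W=\frac{3}{16}(\lambda^2-\lambda\nu-\nu^2),\qquad\tau_{ab}=\tau'_{ab}=\tau=\frac{(\lambda+\nu)^2-2\lambda-3\nu}{8\lambda}.
\]
Evaluating these formulas gives the following rounded values. Each row violates inequality~\eqref{ineq}.
\begin{center}
\begin{tabular}{ccccccc}
\hline
$j$&$V$&$\lambda$&$\nu$&$\tau$&$W$&$2\tau E-6\tau^2$\\ \hline
1&1&$7/4$&1&$17/224$&0.0586&0.0793\\
1&0.985&1.73875&0.97761&0.06961&0.0689&0.0738\\
2&0.96&1.82047&1.00510&0.09116&0.0889&0.0997\\
3&0.95&1.81888&0.99362&0.08876&0.0963&0.0981\\ \hline
\end{tabular}
\end{center}

Now let $V'>V$, and suppose the open chain had a local model at visibility $V'$. Let each inner source, with probability $1-V/V'$, send independent copies of its variable to its two parties. This cuts the chain into independent pieces with the correct marginals, just as replacing a quantum source by $I/4$ does. We would obtain a local model at visibility $V$. So nonlocality persists above each tabulated visibility.

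Finally, for $j=1$ the statistics depend only on the four inner sources and on the one-qubit marginals $I/2$ of the two flanking sources.
\end{proof}

\section{Correlation in the polygon with $N=4$}

For $N=4$ and $\theta=0$, Eq.~\eqref{arc} is available only for $\ell\le1$, which is too short for the argument above. We use a four-party correlator instead. Suppose there is a local model. Equation~\eqref{arc} reads
\begin{equation}\label{data}
\langle g_{n-1}^i,f_n^j\rangle=\frac{\delta_{ij}}4,\qquad\langle g_{n-1}^i,H_n^kf_{n+1}^j\rangle=\frac{|\epsilon_{ijk}|}{8}.
\end{equation}
Equation~\eqref{corr} gives $\langle A_1^kA_2^kA_3^kA_4^k\rangle=\Tr(L^k)^4=1/4$. In its expansion, the two ways of pairing neighbours contribute $1/16$ each. Therefore, for each $k$,
\begin{equation}\label{loop}
1=8\Tr(H_1^kH_2^kH_3^kH_4^k)+8\sum_n\langle g_{n-1}^k,H_n^kH_{n+1}^kf_{n+2}^k\rangle .
\end{equation}
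We show that this forces $\|f_n^k\|^2=\|g_n^k\|^2=1/4$.

\emph{Choice of weights.} Let $\mathcal U$ be the span of the three $g_{n-1}^i$, and $\mathcal V$ the span of the three $f_{n+1}^j$. Let $\hat H=P_{\mathcal U}H_n^kP_{\mathcal V}$, where $P$ denotes an orthogonal projection. By Eq.~\eqref{data}, $\hat H$ has rank two. Call its singular values $\zeta_1\ge\zeta_2$.

For $\{i,j,k\}=\{1,2,3\}$, the $2\times2$ minor of the second matrix in Eq.~\eqref{data} on the indices $i,j$ has modulus $1/64$. Hence
\[
\zeta_1\zeta_2\,\|g_{n-1}^i\|\|g_{n-1}^j\|\|f_{n+1}^i\|\|f_{n+1}^j\|\ge\frac1{64}.
\]
Define $w_n^k=8\|f_n^k\|\|g_n^k\|\sqrt{\zeta_1\zeta_2}$. Multiplying the last inequality over all $n$ and $k$ gives
\begin{equation}\label{prodw}
\prod_k\prod_nw_n^k\ge1 .
\end{equation}
Fix any $k$ with $\prod_nw_n^k\ge1$, and drop the index $k$.

\emph{Bounds for one party.} Let $u=g_{n-1}/\|g_{n-1}\|$ and $v=f_{n+1}/\|f_{n+1}\|$. Put $b_n=H_n^*u$ and $d_n=H_nv$. Equation~\eqref{data} gives $b_n\perp\mathcal V$ and $d_n\perp\mathcal U$. Suppressing $n$, we have the orthogonal decomposition
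\[
H=H'+ub^*+dv^*,\qquad H'=(I-uu^*)H(I-vv^*),
\]
and $P_{\mathcal U}H'P_{\mathcal V}=\hat H$. Introduce
\[
X=4\|f\|^2,\qquad Y=4\|g\|^2,\qquad Z=2\|H'\|^2,\qquad r=4(\|b\|^2+\|d\|^2).
\]
Equation~\eqref{budget} and the bound $\zeta_1\zeta_2\le\|H'\|^2/2$ become
\begin{equation}\label{XYZ}
X+Y+2Z+r=4,\qquad w^2\le XYZ .
\end{equation}

Let $\|\cdot\|_4$ be the Schatten 4-norm. Put $\rho=\|H'-\hat H\|^2$, $y_1=\zeta_1^2+\rho$, $y_2=\zeta_2^2$ and $r_0=r/4$, so that $y_1+y_2=\|H'\|^2=Z/2$. The second singular value of $H'$ is at least $\zeta_2$, which gives $\|H'\|_4^4\le y_1^2+y_2^2$. Also $\hat Hb=0$ and $\hat H^*d=0$. Therefore
\[
\|H\|_4^4=\|H'\|_4^4+2\|H'b\|^2+2\|H'^*d\|^2+\|b\|^4+\|d\|^4\le y_1^2+y_2^2+r_0^2+2\rho r_0 .
\]
Multiply by $\zeta_1^2\zeta_2^2=(y_1-\rho)y_2$. The terms containing $\rho$ have a nonpositive sum, because $2r_0y_1\le y_1^2+r_0^2$. Using $y_1y_2(y_1^2+y_2^2)\le(y_1+y_2)^4/8$, we obtain
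\[
\zeta_1^2\zeta_2^2\|H\|_4^4\le y_1y_2(y_1^2+y_2^2+r_0^2)\le\frac{Z^2(2Z^2+r^2)}{256}.
\]
So the quantity $h=8^{1/4}w\|H\|_4$ satisfies
\[
h^2\le XYZ\sqrt{Z^2+r^2/2}\le XY(Z^2+r^2/4).
\]
Let $\tilde Z=Z+r/2$, so that $X+Y+2\tilde Z=4$. By Eq.~\eqref{XYZ} and AM--GM,
\begin{equation}\label{one}
h^2+w^2r\le XY\tilde Z^2\le1 .
\end{equation}
Put $\delta=1-h^2-w^2r\ge0$. AM--GM also gives $w^2Y\le XY^2\tilde Z\le2$, and
\[
w^2Y+2(1-\delta)\le XY\tilde Z(Y+2\tilde Z)\le\frac{X(4-X)^3}{8}\le\frac{27}{8}.
\]
The same holds with $X$ and $Y$ exchanged. Hence
\begin{equation}\label{two}
w^2X,\ w^2Y\ \le\ \min\left\{2,\ \tfrac{11}{8}+2\delta\right\}.
\end{equation}

\emph{Combining the four parties.} Let $t=\sum_nw_n^2r_n$ and $\Delta=\sum_n\delta_n$. Their sum is $T=\sum_n(1-h_n^2)\in[0,4]$.

Equation~\eqref{XYZ} implies $w^2\le\frac{32}{27}(1-r/4)^3\le\frac{32}{27}e^{-3r/4}$. Since $\prod_nw_n\ge1$, we get $\sum_nr_n\le\frac{16}{3}\ln\frac{32}{27}\le\frac{80}{81}$. Consequently
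\begin{equation}\label{t}
t<\frac{32}{27}<\frac{11}{8}.
\end{equation}

Multiply Eq.~\eqref{loop} by $\prod_nw_n\ge1$. Apply H\"older's inequality to the trace and the Cauchy--Schwarz inequality to the other terms:
\[
1\le\prod_nh_n+\frac12\sum_n\big(w_{n-1}\sqrt{Y_{n-1}}\big)\big(w_{n+2}\sqrt{X_{n+2}}\big)\big(2w_n\|b_n\|\big)\big(2w_{n+1}\|d_{n+1}\|\big).
\]
By Eq.~\eqref{two}, the product of the first two brackets is at most $\min\{2,\frac{11}{8}+\Delta\}$. The products of the last two brackets sum to at most $t/2$. AM--GM gives $\prod_nh_n\le(1-T/4)^2$. With Eq.~\eqref{t}, we arrive at
\[
\frac T2-\frac{T^2}{16}\ \le\ \frac t4\min\left\{2,\ \frac{11}{8}+\Delta\right\}\ \le\ \min\left\{\frac{11}{16},\ \frac{11T}{32}\right\}.
\]
The bound $11T/32$ forces $T=0$ or $T\ge5/2$. In the second case the left side is at least $55/64$, which exceeds $11/16$. So $T=0$.

Equality then holds in Eq.~\eqref{one}. Thus $X=Y=\tilde Z=1$ for every party, and $w_n\le1$ by Eq.~\eqref{XYZ}. We have shown that $\prod_nw_n^k\ge1$ implies $\prod_nw_n^k=1$. By Eq.~\eqref{prodw}, all three products equal $1$, so the argument applies to every $k$. Hence $\|f_n\|^2=\|g_n\|^2=3/4$ for all $n$. This contradicts Lemma~\ref{obstruction} and completes the proof of Theorem~\ref{main}. \qed

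\section{Discussion}

Theorem~\ref{main} and the triangle result of Ref.~\cite{gr} show that singlets and the EJM are nonlocal in every polygon. They also make precise the dependence on the measurement basis suggested in Ref.~\cite{ks}. Every partially entangled basis in the family is nonlocal in large enough polygons, while the maximally entangled one never is.

The role of product sources depends on the size of the network. A single product source makes the triangle local, whereas a polygon with $N\ge6$ tolerates $N-4$ of them. The tolerated noise per source does not shrink as the polygon grows, since inequality~\eqref{ineq} involves only five to nine neighbouring parties. The inequality assumes no symmetry of the data, so it can be applied to measured statistics.

Some questions remain open. Our method gives no computer-free proof and no noise threshold for the triangle, where the arc terms with $\ell=1$ cannot be observed separately from the loop term. For $N=4$ and $N=5$, nonlocality survives some noise because the local set is closed \cite{rgw}, but we have no explicit visibility. We do not claim that the visibilities in Theorem~\ref{noise}, or the threshold $1+4/\cos^2\theta$, are optimal.

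\end{document}
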